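\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}

\begin{document}

\title[Growth rates by counting dimensions]{Cohomological growth rates for quantum groups by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parshall and Scott bounded the sum $\sum_\nu\dim\Ext^n_{U_\zeta}(L_\zeta(\lambda),L_\zeta(\nu))$, for a quantum group $U_\zeta$ at an $l$th root of unity, by $Cn^{|\Phi\backslash\Phi_{0,l}|-1}$, with $C$ depending only on the root system $\Phi$. Their argument rests on the Lusztig character formula and on the calculation of the cohomology ring of the little quantum group. We prove the full theorem without either. When $l$ is at least the Coxeter number, the proof consists of a change of rings inequality and a count of PBW monomials, and it gives an explicit $C$. The finitely many smaller $l$ are settled with Weyl's dimension formula.
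\end{abstract}

\maketitle

\section{Introduction}

The complexity of a module measures how fast its minimal projective resolution grows. For the Lusztig quantum group $U_\zeta$, with root system $\Phi$ and $\zeta$ a primitive $l$th root of unity, Parshall and Scott \cite{PS1,PS2} measured this growth by counting indecomposable summands. The main theorem of \cite{PS2}, Theorem 3.1 there, states that outside a list of exceptional $l$,
\begin{equation}\label{intro}
\sum_{\nu}\dim\Ext^n_{U_\zeta}(L_\zeta(\lambda),L_\zeta(\nu))\leq C\,n^{|\Phi\backslash\Phi_{0,l}|-1},
\end{equation}
where $C$ depends on neither $\lambda$ nor $l$. Here $\Phi_{0,l}$ consists of the roots whose coroots have height divisible by $l$. It is empty once $l$ reaches the Coxeter number $h$.

After an easy passage to the little quantum group $u_\zeta$, the proof in \cite{PS2} draws on two large theories. The exponent comes from the calculation of the ring $\opH^\bullet(u_\zeta,\C)$, due to Ginzburg and Kumar \cite{GK} for $l>h$ and to Bendel, Nakano, Parshall and Pillen \cite{BNPP} for $l\leq h$, together with finite generation of cohomology. Independence of $l$ comes from the Lusztig character formula, which expresses the $\Ext$-dimensions for regular weights in Kazhdan-Lusztig polynomials \cite{CPS}. Singular weights then need a further argument.

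The proof given here uses neither theory. It starts from the fact that $u_\zeta$ is the quotient of an algebra of global dimension at most $|\Phi|$ by a central regular sequence of length $|\Phi|$. This forces $\Ext^n_{u_\zeta}$ to be bounded by $n^{|\Phi|-1}$ times a constant \emph{which depends only on the $\Ext$-groups of degree at most $|\Phi|$} (Lemma \ref{change}). Those groups are controlled by the lengths of the projective indecomposable modules (PIMs). The lengths are bounded because an irreducible module whose highest weight is far from all walls fills a fixed proportion of its baby Verma module (Lemma \ref{length}). This is the whole proof for $l\geq h$, and it occupies \S3. Section 4 obtains the smaller exponent for the finitely many $l<h$.

Several ingredients have a history. The passage to $u_\zeta$ (Lemma \ref{reduction}) is that of \cite{PS2}. The existence of a uniform bound for lengths of PIMs, and its use in each fixed degree, are due to Parshall and Scott \cite[\S6]{PS1}. For algebraic groups, Parker and Stewart \cite{PSt} bounded lengths of Weyl modules without the character formula, using Jantzen's sum formula. The inequalities in Lemma \ref{change} are classical in commutative algebra \cite[\S3.3]{Av}. The De Concini-Kac algebra was applied to cohomology in \cite{GK}, and Negron and Pevtsova \cite{NP} treat $u_\zeta$ systematically as a noncommutative complete intersection. Inducing from a Steinberg module of a Levi factor, as in \S4, is the method of \cite{O}, \cite{NPV} and \cite{BNPP}; see also \cite{AJ}. What this paper adds is the use of change of rings to get independence of $l$, the counting proof of Lemma \ref{length}, and the observation that in \S4 a dimension estimate suffices.

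\section{Notation and preliminaries}

Let $\Phi$ be an irreducible root system with simple roots $\Pi$, positive roots $\Phi^+$, Weyl group $W$, weight lattice $X$ and dominant weights $X^+$. Let $\rho$ be the half sum of the positive roots, $h$ the Coxeter number, and $N=|\Phi^+|$. Positive roots and coroots have height at most $h-1$. Let $G$ be the simply connected complex group of type $\Phi$, with irreducible modules $L_\C(\lambda)$.

Throughout, $l>1$ is odd, and prime to $3$ in type $G_2$. The group $W_l=W\ltimes l\Z\Phi$ acts on $X$ by $x\cdot\mu=x(\mu+\rho)-\rho$. Modules for $U_\zeta$ and its parabolic subalgebras are integrable of type 1. The irreducible $U_\zeta$-modules are the $L_\zeta(\lambda)$, $\lambda\in X^+$. We use three groups of standard facts. Three more facts, needed only for $l<h$, are recalled in \S4.

\medskip\noindent
(A) \emph{The Frobenius map} \cite{L1,L2,APW2,AW}. The little quantum group $u_\zeta$ is normal in $U_\zeta$, and $U_\zeta$-modules trivial on $u_\zeta$ are the pull-backs $V^{(1)}$ of rational $G$-modules $V$. If $\lambda=\lambda_0+l\lambda_1\in X^+$ with $\lambda_0$ $l$-restricted, then $L_\zeta(\lambda)\cong L_\zeta(\lambda_0)\otimes L_\C(\lambda_1)^{(1)}$. The $L_\zeta(\lambda_0)$ are exactly the irreducible $u_\zeta$-modules; let $\Sigma$ be their direct sum. For finite dimensional $U_\zeta$-modules $M,M'$, the space $\Ext^n_{u_\zeta}(M,M')$ is a $G$-module, and the Hochschild-Serre spectral sequence collapses to
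\begin{equation}\label{HS}
\Ext^n_{U_\zeta}(M,M')\cong\Ext^n_{u_\zeta}(M,M')^G.
\end{equation}

\medskip\noindent
(B) \emph{The De Concini-Kac algebra} \cite[\S\S1.7, 3.1]{DK}. Let $\mathcal U$ be this algebra, with the relations $K_\alpha^l=1$ imposed. It has a PBW basis in the $K_\alpha$ and the root vectors $E_\beta,F_\beta$, $\beta\in\Phi^+$. The $2N$ elements $E_\beta^l,F_\beta^l$ are central, they form a regular sequence by the PBW theorem, and the quotient by them is $u_\zeta$. Also, $\mathcal U$ has a filtration\footnote{The filtration in \cite{DK} is indexed by a lexicographically ordered monoid. Only finitely many straightening relations are involved, so a suitable choice of degrees for the root vectors replaces it by an ${\mathbb N}$-filtration.} whose graded algebra is a skew polynomial ring in $2N$ variables over the semisimple algebra generated by the $K_\alpha$. Hence $\mathcal U$ has global dimension at most $2N$ \cite[7.5.3, 7.6.18]{MR}.

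\medskip\noindent
(C) \emph{Baby Verma modules} \cite[\S\S4, 6, 7]{AJS}; compare \cite[II.9, II.11]{J}. Consider $X$-graded $u_\zeta$-modules on which the $K_\alpha$ act according to the grading. For $\mu\in X$, the baby Verma module $Z(\mu)$ has a basis $\prod_\beta F_\beta^{a_\beta}v$, $0\leq a_\beta<l$, with $v$ of weight $\mu$. Its head $L(\mu)$ is irreducible, also as an ungraded module. Adding an element of $lX$ to $\mu$ only shifts the gradings.
\begin{itemize}
\item \emph{Strong linkage.} If $L(\nu)$ is a composition factor of $\rad Z(\mu)$, then $\nu\in W_l\cdot\mu$. Moreover $\nu\leq\mu-a\beta$ for some $\beta\in\Phi^+$ and some positive integer $a\equiv(\mu+\rho,\beta^\vee)$ mod $l$.
\item \emph{Translation.} Let $\omega$ be a weight in the alcove given by $0<(\omega+\rho,\beta^\vee)<l$ for all $\beta\in\Phi^+$, and let $\omega'$ be a weight in its closure. There is an exact functor which, for all $x\in W_l$, sends $Z(x\cdot\omega)$ to $Z(x\cdot\omega')$ and sends $L(x\cdot\omega)$ to an irreducible module or to $0$.
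\item \emph{Reciprocity.} The PIM of $u_\zeta$ with head $L(\lambda)$ has a filtration in which each $Z(\mu)$, $\mu\in X$, occurs $[Z(\mu):L(\lambda)]$ times.
\end{itemize}

\medskip
The following step is taken from \cite{PS2}. We include its proof.

\begin{lem}\label{reduction}
For $\lambda\in X^+$ and $n\geq0$,
$$\sum_{\nu\in X^+}\dim\Ext^n_{U_\zeta}(L_\zeta(\lambda),L_\zeta(\nu))\leq\dim\Ext^n_{u_\zeta}(L_\zeta(\lambda_0),\Sigma).$$
\end{lem}

\begin{proof}
Put $E=\Ext^n_{u_\zeta}(L_\zeta(\lambda_0),\Sigma)$ and $V=L_\C(\lambda_1)^*$. By (A), the left side is $\sum_{\nu_1}\dim(V\otimes E\otimes L_\C(\nu_1))^G$, which is the length $s$ of the $G$-module $V\otimes E$. Over the Lie algebra spanned by the negative root spaces, a $G$-module of length $s$ needs $s$ generators. But $V\otimes E$ is generated by $v\otimes E$, where $v\in V$ is a highest weight vector. So $s\leq\dim E$.
\end{proof}

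\section{Complexity}

Put $\Phi_{0,l}=\{\beta\in\Phi\mid(\rho,\beta^\vee)\in l\Z\}$. Following \cite{PS2}, call $l$ \emph{exceptional} in these cases:
\begin{itemize}
\item[(i)] $l$ is even, or $3\mid l$ in type $G_2$;
\item[(ii)] $l$ is a bad prime for $\Phi$;
\item[(iii)] $l\mid r+1$ in type $A_r$;
\item[(iv)] $l=9$ in type $E_6$, or $l\in\{7,9\}$ in type $E_8$.
\end{itemize}

\begin{thm}[Parshall-Scott]\label{main}
There is a constant $C(\Phi)$ such that, for all non-exceptional $l>1$, all $\lambda\in X^+$ and all $n\geq1$,
$$\sum_{\nu\in X^+}\dim\Ext^n_{U_\zeta}(L_\zeta(\lambda),L_\zeta(\nu))\leq C(\Phi)\,n^{|\Phi\backslash\Phi_{0,l}|-1}.$$
For $l\geq h$, the constant $(2e)^{|\Phi|}$ works, where $e=|W|\,(|\Phi|h^2)^{|\Phi|}$.
\end{thm}

\begin{proof}
By Lemma \ref{reduction}, it suffices to bound $b_n=\dim\Ext^n_{u_\zeta}(L_\zeta(\lambda_0),\Sigma)$. This is the number of PIMs in the $n$th term of the minimal projective resolution of $L_\zeta(\lambda_0)$ over $u_\zeta$.

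Let $l\geq h$, so that $\Phi_{0,l}=\emptyset$, and put $d=|\Phi|$. By Lemma \ref{length} below, every PIM has length at most $e$. Thus $b_0=1$ and $b_{i+1}\leq(e-1)b_i$, whence $b_0+\cdots+b_d\leq e^d$. By (B), Lemma \ref{change} below applies to $\mathcal U\twoheadrightarrow u_\zeta$. It gives
$$b_n\leq2^d(b_0+\cdots+b_d)\,n^{d-1}\leq(2e)^d\,n^{d-1}.$$

Only finitely many pairs $(\zeta,\lambda_0)$ have $l<h$. For each of them, apply Proposition \ref{small} to $M=\Sigma\otimes L_\zeta(\lambda_0)^*$, and take the largest of the resulting constants.
\end{proof}

\begin{lem}\label{change}
Let $R$ be a $\C$-algebra of global dimension at most $d$, where $d\geq1$. Let $z_1,\dots,z_d$ be a regular sequence of central elements, and suppose that $\bar R=R/(z_1,\dots,z_d)$ is finite dimensional. For finite dimensional $\bar R$-modules $M,M'$, put $b_n=\dim\Ext^n_{\bar R}(M,M')$. Then
$$b_n\leq2^d(b_0+\cdots+b_d)\,n^{d-1}\qquad(n\geq1).$$
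\end{lem}

\begin{proof}
Put $R_i=R/(z_1,\dots,z_i)$ and $p_i(t)=\sum_n\dim\Ext^n_{R_i}(M,M')\,t^n$. Since $z_i$ is a central non-zero-divisor in $R_{i-1}$ which kills $M$, the module $\Tor_q^{R_{i-1}}(R_i,M)$ is $M$ for $q=0,1$ and is $0$ otherwise. The change of rings spectral sequence therefore has two rows, and it yields exact sequences
$$\Ext^{n-2}_{R_i}(M,M')\to\Ext^n_{R_i}(M,M')\to\Ext^n_{R_{i-1}}(M,M')\to\Ext^{n-1}_{R_i}(M,M').$$
Coefficient by coefficient, they give $p_{i-1}\leq(1+t)p_i$ and $p_i\leq p_{i-1}+t^2p_i$. Iterating,
$$p_0\leq(1+t)^d\,p_d,\qquad p_d\leq(1-t^2)^{-d}\,p_0.$$
As $p_0$ is a polynomial of degree at most $d$, the first inequality shows that $p_0(1)\leq2^d(b_0+\cdots+b_d)$. In degrees up to $n$, the coefficients of $(1-t^2)^{-d}$ are at most $(\lfloor n/2\rfloor+1)^{d-1}\leq n^{d-1}$. So the second inequality gives $b_n\leq p_0(1)\,n^{d-1}$.
\end{proof}

\begin{lem}\label{length}
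If $l\geq h$, every PIM of $u_\zeta$ has length at most $e=|W|D^2$, where $D=(2Nh^2)^N$.
\end{lem}

\begin{proof}
Put $k=\lfloor l/h\rfloor\geq l/2h$ and $\omega=(k-1)\rho$. Then $k\leq(\omega+\rho,\beta^\vee)\leq l-k$ for all $\beta\in\Phi^+$. Hence, for $\mu\in W_l\cdot\omega$, every $(\mu+\rho,\beta^\vee)$ is at distance at least $k$ from $l\Z$. By strong linkage, all weights of $\rad Z(\mu)$ have the form $\mu-\gamma$ with $\gamma$ of height at least $k$. The vectors $\prod F_\beta^{a_\beta}v$ with all $a_\beta<k/Nh$ have weights $\mu-\gamma$ with $\gamma$ of height less than $k$. So they remain independent in $L(\mu)$, and
$$\dim L(\mu)\geq(k/Nh)^N\geq l^N/D\qquad(\mu\in W_l\cdot\omega).$$
Since $\dim Z(\mu)=l^N$, it follows that $Z(\mu)$ has length at most $D$ for $\mu\in W_l\cdot\omega$. By translation, the same holds for all $\mu\in X$.

By reciprocity and linkage, the number of baby Verma sections in the PIM with head $L(\lambda)$ is at most
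$$\sum_{w\in W}\sum_{\eta\in\Z\Phi}[Z(w\cdot\lambda+l\eta):L(\lambda)]=\sum_{w\in W}\sum_{\eta\in\Z\Phi}[Z(w\cdot\lambda):L(\lambda-l\eta)]\leq|W|D.$$
Each section has length at most $D$.
\end{proof}

\section{Parabolic subalgebras}

It remains to find the exponent when $l<h$. In this section $l$ is fixed and non-exceptional, and implied constants may depend on $l$ and on the module $M$. Put $m=|\Phi^+\backslash\Phi_{0,l}|\geq1$.

Let $\fb$ be the negative Borel subalgebra. For $J\subseteq\Pi$, let $\fp=\fl\oplus\fn\supseteq\fb$ be the corresponding parabolic subalgebra, with group $P\subseteq G$ and Levi root system $\Phi_J$. As in (A), $u_\zeta(\fp)$ is normal in $U_\zeta(\fp)$, with a Hochschild-Serre spectral sequence
\begin{equation}\label{HSP}
\opH^i(P,\opH^j(u_\zeta(\fp),M))\Rightarrow\opH^{i+j}(U_\zeta(\fp),M).
\end{equation}
We recall three facts about induction \cite{APW1,APW2,AW,A}, in which $M$ is a $U_\zeta$-module.

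\medskip\noindent
(D) \emph{Bott's theorem for the weight $0$.} For $w\in W$, the module $R^i\ind_{U_\zeta(\fb)}^{U_\zeta}(w\cdot0)$ is $\C$ if $i=\ell(w)$ and is $0$ otherwise. Thus\footnote{This isomorphism can be checked directly, in the manner of Demazure \cite{De}. Write $H^n(E)=\opH^n(U_\zeta(\fb),M\otimes E)$, so $H^n(0)=\opH^n(U_\zeta,M)$ by (E), where $0$ denotes the zero weight. Let $\alpha\in\Pi$ and $a=(\mu+\rho,\alpha^\vee)\geq0$. Rank one induction gives $H^{n+1}(s_\alpha\cdot\mu)\cong H^n(E)$, where $E$ has the weights $\mu-j\alpha$, $0\leq j<a$, each once. In particular, $H^\bullet(\mu)=0$ if $a=0$. For $0<j<a$ we have $|\mu-j\alpha+\rho|<|\mu+\rho|$. Now prove together, by induction on $|\mu+\rho|\leq|\rho|$, that (1) $H^{n+1}(s_\alpha\cdot\mu)\cong H^n(\mu)$ if $a>0$, and (2) $H^\bullet(\mu)=0$ if $|\mu+\rho|<|\rho|$. Statement (1) follows from (2) for smaller norms. It reduces (2) to the case of dominant $\mu+\rho$, and then $a=0$ for some $\alpha$. Finally, apply (1) along a reduced expression for $w$.}
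$$\opH^n(U_\zeta,M)\cong\opH^{n+\ell(w)}(U_\zeta(\fb),M\otimes w\cdot0).$$

\noindent
(E) \emph{Kempf's vanishing theorem.} If $(\mu,\alpha^\vee)\geq0$ for all $\alpha\in J$, then $S=\ind_{U_\zeta(\fb)}^{U_\zeta(\fp)}\mu$ is inflated from $U_\zeta(\fl)$, it has the character given by Weyl's formula for $\fl$, and the higher derived modules vanish. Thus
$$\opH^n(U_\zeta(\fb),M\otimes\mu)\cong\opH^n(U_\zeta(\fp),M\otimes S).$$

\noindent
(F) \emph{The Steinberg module.} If $(\mu+\rho,\alpha^\vee)$ is a positive multiple of $l$ for all $\alpha\in J$, then $S$ is the tensor product of a Steinberg module of $U_\zeta(\fl)$ with a Frobenius pull-back. So $S$ is projective over $u_\zeta(\fl)$. (Compare \cite[II.3.19, II.10.2]{J}.)

\begin{prop}\label{small}
For every finite dimensional $U_\zeta$-module $M$, we have $\dim\opH^n(u_\zeta,M)=O(n^{2m-1})$.
\end{prop}

\begin{proof}
By Lemma \ref{roots} below, there are $w\in W$ and $J\subseteq\Pi$ with $w(\Phi_{0,l}\cap\Phi^+)=\Phi_J^+$. Then $\dim\fn=\dim G/P=m$, and $\mu=w\cdot0$ satisfies the hypothesis of (F). Put
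$$E_j=\opH^j(u_\zeta(\fp),M\otimes S),$$
a finite dimensional $P$-module. Let $V$ run over the irreducible $G$-modules. Using (\ref{HS}), then (D) and (E), and then (\ref{HSP}), we get
\begin{equation}\label{count}
\begin{aligned}
\dim\opH^n(u_\zeta,M)&=\sum_V\dim V\cdot\dim\opH^n(U_\zeta,V^{(1)}\otimes M)\\
&=\sum_V\dim V\cdot\dim\opH^{n+\ell(w)}(U_\zeta(\fp),V^{(1)}\otimes M\otimes S)\\
&\leq\sum_{i+j=n+\ell(w)}\ \sum_V\dim V\cdot\dim\opH^i(P,V\otimes E_j)\\
&=\sum_{i+j=n+\ell(w)}\dim R^i\ind_P^GE_j.
\end{aligned}
\end{equation}
The last line holds because $\opH^i(P,V\otimes E_j)\cong(V\otimes R^i\ind_P^GE_j)^G$. Only the terms with $i\leq m$ can be nonzero. So it suffices to prove two estimates.

\smallskip
\emph{First, $\dim R^i\ind_P^GE_j=O(j^m\dim E_j)$.} The space $E_j$ is a subquotient of the term $\Hom_\C(u_\zeta(\fp)^{\otimes j},M\otimes S)$ of the bar complex, so its weights have norm $O(j)$. Let $E$ be a composition factor of the $P$-module $E_j$, with highest weight $\eta$. The classical theorems of Bott and Weyl give
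$$\dim R^i\ind_P^GE\leq\prod_{\beta\in\Phi^+}\frac{|(\eta+\rho,\beta^\vee)|}{(\rho,\beta^\vee)}.$$
The factors with $\beta\in\Phi_J^+$ multiply to $\dim E$, and each of the other $m$ factors is $O(j)$. Now sum over the composition factors.

\smallskip
\emph{Second, $\dim E_j=O(j^{m-1})$.} Define the root vectors by a reduced expression for the long word of $W$ which begins with one for the long word of the Weyl group of $\Phi_J$. The straightening relations \cite[\S1.7]{DK} show that the PBW monomials in the $F_\beta$, $\beta\in\Phi^+\backslash\Phi_J$, span a subalgebra of $\mathcal U$. As in (B), it has global dimension at most $m$, and its quotient by the $m$ elements $F_\beta^l$ is a subalgebra $u_\zeta(\fn)$ of $u_\zeta(\fp)$. By Lemma \ref{change},
$$\dim\opH^j(u_\zeta(\fn),M)=O(j^{m-1}).$$
The PBW theorem shows that $u_\zeta(\fp)$ is a free right $u_\zeta(\fn)$-module, and that $u_\zeta(\fp)\otimes_{u_\zeta(\fn)}\C$ is the inflation of the regular module of $u_\zeta(\fl)$. By (F), the dual $S^*$ is a direct summand of some number $c$ of copies of this module. Shapiro's lemma now gives
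$$\dim E_j=\dim\Ext^j_{u_\zeta(\fp)}(S^*,M)\leq c\dim\opH^j(u_\zeta(\fn),M)=O(j^{m-1}).\qedhere$$
\end{proof}

The remaining lemma is also in \cite[Ch.~3]{BNPP}, where $J$ is listed type by type. Existence is all that we need.

\begin{lem}\label{roots}
There are $w\in W$ and $J\subseteq\Pi$ with $w(\Phi_{0,l}\cap\Phi^+)=\Phi_J^+$.
\end{lem}

\begin{proof}
If a subsystem of $\Phi$ contains all roots in its linear span, each of its bases extends to a base of $\Phi$ \cite[VI, \S1.7, Prop.~24]{Bo}. So we must show that a root $\beta$ in the span of $\Phi_{0,l}$ lies in $\Phi_{0,l}$. For this it suffices to find an integer $c$, prime to $l$, with $c\beta^\vee\in\Z\Phi_{0,l}^\vee$.

The subsystem $\Phi_{0,l}^\vee$ is closed in $\Phi^\vee$, so the torsion of $\Z\Phi^\vee/\Z\Phi_{0,l}^\vee$ involves only bad primes \cite[I, \S4]{SS}. Hence $c$ exists if no bad prime divides $l$.

Otherwise, since $l$ is not exceptional, either $\Phi$ has type $F_4$, $E_6$ or $E_7$ and $l\geq9$, or $\Phi$ has type $E_8$ and $l\geq15$. In each case $2l\geq h$, so all positive coroots in $\Phi_{0,l}^\vee$ have height exactly $l$. Neither the sum nor the difference of two of them is a coroot, so they are mutually orthogonal. Therefore $2\beta^\vee=\sum_\gamma(\beta^\vee,\gamma)\gamma^\vee$, summed over $\gamma\in\Phi_{0,l}\cap\Phi^+$, and $c=2$ works.
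\end{proof}

\begin{rem}
Of conditions (iii) and (iv), only the exclusion of $l=9$ in type $E_8$ was used. The proof of Theorem \ref{main} therefore also covers $l\mid r+1$ in type $A_r$ (with $l$ odd), $l=9$ in type $E_6$, and $l=7$ in type $E_8$.
\end{rem}

\end{document}
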